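\documentclass[aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stat}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\pf}[1]{\noindent\textit{#1.}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Classification of Topological Shocks in Burgers Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological shocks of the inviscid Burgers equation with white-in-time forcing on the $d$-dimensional torus are classified in every dimension, under a sharp condition on the forced modes. Almost surely, at most $d+1$ minimizers end at any point, and the periodic tiling bounded by the topological shocks is isotopic to a smooth primitive tiling. Conversely, for $d\ge2$ every primitive tiling occurs with positive probability. In particular, the hexagonal rigidity predicted for $d=2$ fails: the tile has $6\chi$ corners, and its Euler characteristic $\chi$ takes every positive integer value.
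\end{abstract}

\maketitle

\noindent In the limit $\nu\to0$, the randomly forced Burgers equation
\begin{equation}
\partial_t u+(u\cdot\nabla)u=\nu\nabla^2u-\nabla F(x,t)
\end{equation}
on the torus $\T^d=\R^d/\Z^d$ has a statistical steady state whose geometry is governed by action-minimizing trajectories (see Ref.~\cite{bk} for a review). For $d=1$, exactly one trajectory, the \emph{global minimizer}, avoids the shocks forever, and exactly one shock has an infinite past \cite{ekms}. Bec, Iturriaga and Khanin \cite{bik}, building on Ref.~\cite{ik}, found the counterpart of this shock for $d>1$. Their \emph{topological shocks} cut the covering space into tiles that are integer translates of one another. By counting parameters they inferred that at most $d+1$ tiles meet, and from the Euler formula that for $d=2$ the tiles are always hexagons. To our knowledge neither statement has been proved. Later rigorous work concerns hyperbolicity under kicked forcing \cite{kz,ikz}, global shocks for $d=1$ \cite{dunlap}, and the homotopy type of the singular set in space-time \cite{ccf}. Our aim is to determine all the tilings that occur. The first statement turns out to be true and the second false. For $d\geq2$, the generic local way in which tiles meet is the only constraint on the tiling.

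We write $u=\nabla V$ and take the mean velocity to be zero; any other fixed mean is removed by a Galilean transformation. The potential $F$ is a centered Gaussian field with
\begin{equation}
\langle F(x_1,t_1)F(x_2,t_2)\rangle=G(x_1-x_2)\,\delta(t_1-t_2),
\end{equation}
where $G$ is smooth and periodic. Let $\M$ be the set of wave vectors $m\neq0$ with $\hat G(m)>0$. Then $F=\partial_tW$ with $W=\sum_j\sigma_je_j(x)w_j(t)$. Here $\sigma_j>0$, the $w_j$ are independent Brownian motions, and the $e_j$ are the functions $\cos2\pi m\cdot x$ and $\sin2\pi m\cdot x$, one pair for each $\pm m\in\M$. We include the constant $1$ among the $e_j$, which changes no minimizer. Our only assumption is the following.

\medskip\noindent
(H) \textit{The set $\M$ generates the group $\Z^d$ and is not the union of two nonempty mutually orthogonal sets.}
\medskip

\noindent For instance, it suffices to force the $d$ unit vectors and their sum. A \emph{control} is a deterministic finite sum $h=\sum_je_j(x)h_j(t)$ with continuous, piecewise $C^1$ coefficients. On a bounded time interval, the increments of $W$ are as close as we wish to those of a given control, in any $C^r$ norm in $x$, with positive probability.

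The action of a curve $\xi:[s,t]\to\R^d$ is $\int(\frac12|\dot\xi|^2-F)\,d\tau$, which means
\begin{equation}
\A_{s,t}(\xi)=\int_s^t\Big(\tfrac12|\dot\xi|^2+\nabla W(\xi,\tau)\cdot\dot\xi\Big)d\tau-W(\xi(t),t)+W(\xi(s),s).
\end{equation}
In the inviscid limit the velocity potential evolves by
\begin{equation}
T_{s,t}f(x)=\min_{\xi(t)=x}\big[f(\xi(s))+\A_{s,t}(\xi)\big].
\end{equation}
We let $T_{s,t}$ act on all bounded uniformly continuous functions on $\R^d$, periodic or not, with the supremum norm $\|\cdot\|$. Three standard facts \cite{cs,ik} will be used.

(F1) The operator $T_{s,t}$ is nonexpansive and commutes with minima, integer translations and the addition of constants. Its minimizing curves have bounded kinetic energy, so $T_{s,t}f$ depends continuously on $W\in C([s,t];C^1)$.

(F2) With $p=\dot\xi+\nabla W$, minimizing curves solve the ordinary differential equations $\dot\xi=p-\nabla W$, $\dot p=D^2W\,(p-\nabla W)$. By Gronwall's inequality, a curve that minimizes on $\T^d$ over a unit time interval has speed at most $e^{C(1+w)}$, where $w$ bounds the increments of $W$ in $C^2$. Since $w$ has Gaussian tails, almost surely such speeds on $[-n-1,-n]$ are at most $n$ for all large $n$.

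(F3) The function $T_{s,t}f$ is $K$-semiconcave for some $K$; that is, subtracting $K|x|^2/2$ makes it concave. Its superdifferential $\partial T_{s,t}f(x)$ is the convex hull of the final velocities of the minimizing curves. Given $t-s$ and a bound on $f$, one can take $K=2/(t-s)$ if the increments of $W$ are small enough in $C^3$.

We recall the construction of the steady state \cite{ekms,ik} in a form that allows infinitely many modes. Let $A_{s,t}(y,x)$ be the minimal action between two points of $\T^d$, and let $\epsilon_{s,t}$ be its uniform distance from the functions of the form $b_1(y)+b_2(x)$. This distance does not increase when $[s,t]$ is enlarged. Let $\phi$ be the sum of $1-\cos2\pi m\cdot x$ over a finite generating subset of $\M$; it vanishes only on $\Z^d$. A control on $[0,2]$ consisting of a short pulse at time $1$, which adds a large multiple of $\phi$ to the action, brings $A_{0,2}(y,x)$ close to $\frac12\dist(y,\Z^d)^2+\frac12\dist(x,\Z^d)^2$. So $\epsilon_{0,2}$ is arbitrarily small with positive probability. By independence, $\epsilon_{s,t}\to0$ almost surely as $s\to-\infty$ or $t\to+\infty$.

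Consequently, for periodic $f$, the function $T_{s,t}f$ converges modulo constants, as $s\to-\infty$ and uniformly in $f$, to a function $V_t$ that depends only on the past. Reversing time gives a function $U_t$ that depends only on the future. We fix the constants so that
\[
V_t=T_{s,t}V_s,\qquad U_s(y)=\min_{\xi(s)=y}[\A_{s,t}(\xi)+U_t(\xi(t))],\qquad \min\,(V_t+U_t)=0 .
\]
A \emph{one-sided minimizer} is a curve on $(-\infty,t]$ whose projection to $\T^d$ minimizes the action between any two of its points. By the convergence above, this is equivalent to $V_t(\xi(t))=V_s(\xi(s))+\A_{s,t}(\xi)$ for all $s<t$. Along such a curve
\begin{equation}
q_\xi(s)=(V_s+U_s)(\xi(s))
\end{equation}
is nonnegative and nondecreasing, and the global minimizers are the curves with $q_\xi\equiv0$. If $\xi$ ends at time $0$, then $\xi(s)$ minimizes $V_s+A_{s,0}(\cdot,\xi(0))$. This function differs from $V_s+U_s$ by one of oscillation at most $4\epsilon_{s,0}$, whence
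\begin{equation}
\sup_\xi q_\xi(s)\to0\qquad(s\to-\infty).\label{qzero}
\end{equation}

We can now define the tiles as in Ref.~\cite{bik}. By Lemma~3 below, the global minimizer $\gamma$ is unique modulo $\Z^d$, and for every one-sided minimizer $\xi(s)-\gamma(s)$ tends to an integer vector, its \emph{label}, as $s\to-\infty$. The tile $O(t)\subset\R^d$ is the set of endpoints at time $t$ of the one-sided minimizers with label $0$. Those with label $k$ end in $O(t)+k$. The topological shocks are the points that lie in at least two tiles.

A compact set $P$ whose integer translates cover $\R^d$ will be called a \emph{primitive tile} if, near each point, the translates that contain this point are the sets
\begin{equation}
\{z_j=\min(z_0,\dots,z_r)\},\qquad j=0,\dots,r,\label{model}
\end{equation}
where $r\le d$ and the $z_j$ are smooth functions vanishing at the point, with $\nabla(z_1-z_0),\dots,\nabla(z_r-z_0)$ linearly independent. The points of $P$ with $r=d$ are its \emph{corners}. Two tiles are \emph{equivalent} if an isotopy of $\R^d$ commuting with the integer translations carries one to the other.

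\stat{Theorem 1}{Assume (H). At a given time, almost surely, the one-sided minimizers ending at any one point have affinely independent final velocities, so there are at most $d+1$ of them. Over all times there are almost surely at most $d+2$, and this number is reached at no more than countably many space-time points.}

\stat{Theorem 2}{Assume (H). (a) At a given time, $O(t)$ is almost surely equivalent to a primitive tile. (b) If $d\ge2$ and $P$ is any primitive tile, then $O(t)$ is equivalent to $P$ with positive probability.}

\stat{Theorem 3}{Every primitive tile has a corner. For $d=2$ it has exactly $6\chi$ corners, where $\chi$ is its Euler characteristic, and it is a hexagon if and only if it is connected. For $d=3$ it has at least $24$ corners. In every dimension there are primitive tiles with any prescribed number of components, all of them convex.}

Thus for $d=2$ the probability of a hexagon lies strictly between $0$ and $1$, and the number of triple points on the torus takes every positive even value with positive probability. The Euler formula argument of Ref.~\cite{bik} assumes that a tile is a single polygon, and this assumption fails. By the ergodic theorem, for $d\ge2$ almost every realization spends a positive fraction of time in each class of primitive tiles.

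The proofs start from an algebraic form of (H). The same condition appears in the control problem of Duca and Nersesyan \cite{dn}.

\stat{Lemma 1}{A vector space that contains the $e_j$ and is stable under all the maps $g\mapsto\nabla g\cdot\nabla e_j$ contains every trigonometric polynomial.}

\pf{Proof} Let $S$ be the set of $m$ such that $e^{2\pi im\cdot x}$ lies in the complexified space. It contains $0$ and $\M$, and it contains $m+n$ whenever $m\in S$, $n\in\M$ and $m\cdot n\ne0$. It suffices to remove the last restriction for $m\ne0$. By (H) there is a chain $n_1,\dots,n_r=n$ in $\M$ with $m\cdot n_1\ne0$ and $n_i\cdot n_{i+1}\ne0$. We use induction on $r$, and may suppose that $r\ge2$ and $m\cdot n_2=0$. Choose the sign in $m'=m\pm n_1$ so that $(m'+n)\cdot n_1\ne0$. Then $m'\in S$ and $m'\cdot n_2\ne0$, so $m'+n\in S$ by induction. Adding $\mp n_1$ gives $m+n\in S$. \eop

The obstacle to counting parameters is that $V_t$ is only semiconcave. We therefore prove a transversality lemma that needs only Lipschitz data. Fix $t_1<t_2$. For $\ell=(x,v,z)\in\R^{2d+1}$ put
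\[
\Phi(\ell)=\big(\xi(t_2),\,\dot\xi(t_2),\,z+\A_{t_1,t_2}(\xi)\big),
\]
where $\xi$ is the solution of the equations in (F2) with position $x$ and velocity $v$ at time $t_1$. Let $\Phi$ act componentwise on $n$-tuples, which form $\R^M$ with $M=n(2d+1)$. A tuple is \emph{proper} if its $n$ pairs $(x_i,v_i)$ are distinct in $\T^d\times\R^d$.

\stat{Lemma 2}{Let $\Lambda,\Lambda':\R^N\to\R^M$ be random locally Lipschitz maps, jointly independent of the increments of $W$ on $[t_1,t_2]$, and let $\Psi=\Phi\circ\Lambda-\Lambda'$. Consider the zeros $\theta$ of $\Psi$ for which $\Lambda(\theta)$ is proper. If $N<M$, there are almost surely none. If $N=M$, then almost surely $\Psi$ has an invertible derivative at each of them.}

\pf{Proof} We first show that almost surely, at every proper tuple, the derivative of $\Phi$ with respect to controls is onto. This is a pathwise H\"ormander argument, in the spirit of Ref.~\cite{hm}. Add to $W$ a control $h$ with $\dot h$ continuous and supported in $(t_1,t_2)$. With $y$ the running integral of the Lagrangian, the equations become
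\[
\dot\xi=p-\nabla W,\qquad\dot p=D^2W(p-\nabla W)-\nabla\dot h,\qquad\dot y=\tfrac12|p|^2-\tfrac12|\nabla W|^2-\dot h .
\]
At times $t_1$ and $t_2$, the variables $(\xi,p,y)$ are related to position, velocity and action by diffeomorphisms that do not depend on $h$. Suppose that a covector annihilates the range of the derivative at $h=0$. Transport it by the adjoint linearized equations, and denote its components along the $i$th trajectory by $(\alpha_i,\beta_i,\lambda_i)$. These are $C^1$ in time, $\lambda_i$ is constant, and
\begin{equation}
\dot\beta_i=-\alpha_i-D^2W\beta_i-\lambda_ip_i.\label{adj}
\end{equation}
Put $\mu_t(g)=\sum_i[\lambda_ig(\xi_i(t))+\beta_i(t)\cdot\nabla g(\xi_i(t))]$. The covector evaluated on the variation caused by $h$ is $-\int\mu_t(\dot h)\,dt$, so $\mu_t(e_j)=0$ for all $j$ and $t$. For smooth periodic $g$, Eq.~(\ref{adj}) gives
\[
\frac{d}{dt}\mu_t(g)=\sum_i\big[D^2g(\beta_i,p_i)-\alpha_i\cdot\nabla g\big]-\mu_t\big(\nabla g\cdot\nabla W(\cdot,t)\big).
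\]
The sum is $C^1$ in $t$. So if $\mu_t(g)\equiv0$, the last term is $C^1$ too, and
\begin{equation}
\mu_t\big(\nabla g\cdot\nabla[W(\cdot,t+\delta)-W(\cdot,t)]\big)=O(\delta).\label{rough}
\end{equation}
The law of $[W(\cdot,t+\delta)-W(\cdot,t)]/\sqrt\delta$ does not depend on $\delta$ and charges every $C^2$ neighborhood of each $e_j$. By Fatou's lemma and Blumenthal's zero--one law, almost surely, for every rational $t$, each $e_j$ is a $C^2$ limit point of this quotient as $\delta\downarrow0$. This event does not involve the trajectories. On it, Eq.~(\ref{rough}) gives $\mu_t(\nabla g\cdot\nabla e_j)=0$ for rational $t$, and so for all $t$. By Lemma~1, $\mu_t=0$. The tuple is proper, so the points $\xi_i(t)$ are distinct on $\T^d$ except at isolated times. Hence $\lambda_i=0$ and $\beta_i\equiv0$, and then $\alpha_i\equiv0$ by Eq.~(\ref{adj}). This proves surjectivity.

Now condition on $\Lambda$ and $\Lambda'$. The case $N<M$ follows from the case $N=M$ by adding dummy variables, so let $N=M$. There is a countable family of $M$-dimensional spaces $E$ of controls such that, at each proper tuple, $\partial_h\Phi$ is invertible on one of them. Fix $E$. Let $B$ be the set of $W$ for which the conclusion fails at some zero where $\partial_h\Phi|_E$ is invertible. As a projection of a Borel set, $B$ is measurable for the completed measure. By the Cameron--Martin and Fubini theorems, it is enough to show that for each $W$ the set $\{h\in E:W+h\in B\}$ is Lebesgue null.

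Cover the pairs $(\ell,h)$ at which $\partial_h\Phi|_E$ is invertible by countably many open sets, in each of which the equation $\Phi^{W+h}(\ell)=\ell'$ is solved by a smooth function $h=\Gamma(\ell,\ell')$. In such a set, a zero $\theta$ determines $h=H(\theta):=\Gamma(\Lambda(\theta),\Lambda'(\theta))$, and $H$ is locally Lipschitz between spaces of equal dimension. Where $(\Lambda,\Lambda')$ is differentiable and $DH$ is invertible, $D\Psi=-\partial_h\Phi\,DH$ is invertible. The remaining points have a null image under $H$, by Rademacher's theorem and the area formula. \eop

To apply the lemma, note that if $f$ is bounded and $K$-semiconcave, then $(K+1)|x|^2/2-f$ is strongly convex. The set of triples $(x,v,f(x))$ with $v\in\partial f(x)$ is therefore a Lipschitz image of $\R^d$, with parameter $\theta=(K+1)x-v$. We call this set the \emph{graph} of $f$. By (F3), a one-sided minimizer lies on the graph of $V_s$ at each time $s$. When the lemma is applied, $V$ and $U$ are normalized to vanish at the origin, so that they depend only on the past and on the future respectively.

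\medskip
\pf{Proof of Theorem 1} Suppose that $n\ge2$ distinct one-sided minimizers end at $(x,0)$, and that $v_n$ is an affine combination of the other final velocities $v_1,\dots,v_{n-1}$. The velocities are distinct by (F2), so the minimizers form a proper tuple at all times. Apply Lemma~2 on $[-1,0]$. Let $\Lambda$ parameterize $n$ points of the graph of $V_{-1}$, which takes $nd$ parameters. Let $\Lambda'$ parameterize the final data: $d$ parameters for $x$, one for the common value of the action, $(n-1)d$ for $v_1,\dots,v_{n-1}$, and $n-2$ for the coefficients of the combination. Then $N=2nd+n-1=M-1$, so almost surely this does not happen.

For an arbitrary time $t>j$, with $j\in\Z$, apply the lemma on $[j-1,j]$. Let $\Lambda'$ be obtained by flowing back from time $t$ to time $j$ a tuple with common position, common value of the action and arbitrary velocities. In the variables $(\xi,p,y)$ this map is $C^1$, also in $t$. Now $N=nd+(2+d+nd)=M+d+2-n$. Hence $n\le d+2$, and for $n=d+2$ the proper zeros are isolated. \eop

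Bounds of the form ``number of parameters plus one'' were obtained by a different method for generic Mather measures by Bernard and Contreras \cite{bc}.

We next justify the labels. Convergence to the global minimizer is known for $d=1$ \cite{ekms} and for kicked forcing \cite{kz,ikz}. In the present setting, Ref.~\cite{bik} records it along a sequence of times, whereas we need the full limit. The use of $V+U$ as a Lyapunov function comes from Ref.~\cite{kz}, and the last step below is a version of the isolation lemma \cite{mvv}.

\stat{Lemma 3}{Almost surely, the global minimizer $\gamma$ is unique modulo $\Z^d$, and $\dist(\xi(s)-\gamma(s),\Z^d)\to0$ as $s\to-\infty$, uniformly over the one-sided minimizers $\xi$ ending at time $0$.}

\pf{Proof} Apply Lemma~2 on $[-1,0]$. Let $\Lambda$ parameterize $n$ points of the graph of $V_{-1}$. Let the $i$th component of $\Lambda'$ be $(x_i',-v_i',c-U_0(x_i'))$, where $v_i'\in\partial U_0(x'_i)$ and the parameter $c$ is common to all $i$. Then $N=2nd+1$, and any $n$ distinct global minimizers give a proper zero. For $n=2$ we have $N<M$, which proves uniqueness. For $n=1$ we have $N=M$. So near the zero $(\theta_*,\theta_*',c_*)$ given by $\gamma$,
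\begin{equation}
|\theta-\theta_*|\le C|\Psi(\theta,\theta',c)|.\label{reg}
\end{equation}
Here and in the next paragraph the constants are random but do not depend on $\xi$.

Let $\xi$ be a one-sided minimizer ending at time $1$. By compactness and uniqueness, if $q_\xi(1)$ is small, then an integer translate of $\xi$, still denoted $\xi$, is $C^1$-close to $\gamma$ on $[-1,1]$. Put $x_0=\xi(0)$, $v_0=\dot\xi(0)$ and
\[
\Delta=q_\xi(1)-q_\xi(0)=\A_{0,1}(\xi)+U_1(\xi(1))-U_0(x_0).
\]
Moving the initial point of $\xi|_{[0,1]}$ shows that, for some $K$ and all $x$,
\[
U_0(x)\le U_0(x_0)+\Delta-v_0\cdot(x-x_0)+\tfrac K2|x-x_0|^2 .
\]
Let $x'$ maximize $U_0(x)+v_0\cdot(x-x_0)-K|x-x_0|^2$. Then $K|x'-x_0|^2\le2\Delta$, and $v'=-v_0+2K(x'-x_0)$ belongs to $\partial U_0(x')$. Take $\theta$ to be the parameter of $\xi$ at time $-1$ and $\theta'$ that of $(x',v')$, and choose $c$ to cancel the last component of $\Psi$. Then $|\Psi|\le C\sqrt\Delta$, so Eq.~(\ref{reg}) gives $|\xi(-1)-\gamma(-1)|^2\le C\Delta$. The function $V_{-1}+U_{-1}$ is semiconcave and attains its minimum $0$ at $\gamma(-1)$. Hence
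\[
q_\xi(-1)\le C\Delta\le C\,[q_\xi(1)-q_\xi(-1)].
\]

It follows that there are nonrandom $\rho,\eta>0$ such that, with positive probability, every $\xi$ with $q_\xi(1)\le\rho$ satisfies $q_\xi(-1)\le(1-\eta)q_\xi(1)$. By the ergodic theorem, the translates of this event by even times occur with positive frequency. Together with Eq.~(\ref{qzero}) and the monotonicity of $q_\xi$, this shows that $\sup_\xi q_\xi(s)$ decays exponentially as $s\to-\infty$. In particular it is below $\epsilon=e^{-\sqrt n}$ at $s=-n$, for all large $n$.

It remains to convert this into a bound on distances. Define the \emph{excess} of a curve on $J=[-n-1,-n]$ to be
\[
V_{-n-1}(\xi(-n-1))+\A_{-n-1,-n}(\xi)+U_{-n}(\xi(-n))
\]
minus its minimum over all curves. It is zero for $\gamma$ and equals $q_\xi(-n)$ for a one-sided minimizer. Divide $J$ into $n^3$ intervals of length $\delta=n^{-3}$. Fix one of them, $I$, and a mode $e_j$, and put $X(\xi)=\delta^{-1}\int_Ie_j(\xi)\,dt\in[-1,1]$. Let $Z$ be $\sigma_j$ times the increment of $w_j$ over $I$. Condition on the rest of the noise, including the Brownian bridge of $w_j$ on $I$. The displayed functional is then $-ZX(\xi)$ plus a fixed functional, so its minimum is $-R(Z)$ with $R$ convex and $1$-Lipschitz.

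Suppose that a curve of excess at most $\epsilon$ has $|X(\xi)-X(\gamma)|\ge\kappa$, and put $b=2\epsilon/\kappa$. Testing the minimum with $\xi$ at one of the values $Z\pm b$ and with $\gamma$ at the other gives
\[
R(Z+b)+R(Z-b)-2R(Z)\ge b\kappa-\epsilon=\epsilon .
\]
The left side is nonnegative, and its integral over $Z\in\R$ is at most $2b^2$. So such $Z$ form a set of measure at most $8\epsilon/\kappa^2$, and of probability at most $C\epsilon\kappa^{-2}\delta^{-1/2}$. For $\kappa=n^{-2}$ these probabilities are summable over $I$ and $n$. By the Borel--Cantelli lemma and the speed bound in (F2), $|e_j(\xi(t))-e_j(\gamma(t))|=O(n^{-2})$ on $J$, uniformly in $\xi$. Finitely many $e_j$ separate the points of $\T^d$, and the lemma follows. \eop

By stationarity, the lemma holds for all final times at once. Since the convergence is uniform, the label of $\xi$ can be read from its position at one sufficiently early time. Hence $O(t)$ is compact. Two minimizers have the same label exactly when their difference tends to zero, so the tiling depends only on the past. We single out one tile by a rule that also depends only on the past, say the lexicographically first one containing the origin.

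To compare tilings we encode each by a single function. For bounded uniformly continuous $f$, let $\hat f(x)=\inf_{k\in\Z^d}f(x+k)$. We say that $f$ \emph{generates} the tile $P=\{f=\hat f\}$ if $f-\hat f$ is bounded away from zero outside a bounded set. Then $x\in P+k$ exactly when $f(x-k)=\hat f(x)$. Such an $f$ is \emph{simple} if it is semiconcave and if, at each point $x$, with $P+k_0,\dots,P+k_r$ the tiles containing $x$, there are vectors $u_1,\dots,u_r$ such that
\begin{equation}
u_i\cdot(v_j-v_0)=\delta_{ij}\quad(1\le i,j\le r)\qquad\text{for all }v_0\in\partial f(x-k_0),\ v_j\in\partial f(x-k_j).\label{simple}
\end{equation}

\stat{Lemma 4}{Let $f$ be simple and let $K$ be given. Every $K$-semiconcave $f'$ sufficiently close to $f$ in norm generates a tile equivalent to that of $f$. If $f'$ is smooth, this tile is primitive.}

\pf{Proof} Fix a point, with its $k_j$ and $u_i$, and let $\pi$ be the orthogonal projection whose kernel is spanned by the $u_i$. For a function $g$ put
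\[
\Theta_g(x)=\big(g(x-k_1)-g(x-k_0),\ \dots,\ g(x-k_r)-g(x-k_0),\ \pi x\big).
\]
Superdifferentials of uniformly semiconcave functions are upper semicontinuous, jointly in the point and the function. So the point is the center of a ball $B$ of radius less than $1/2$ with two properties, valid for $g=f$ and $g=f'$ once $\|f'-f\|$ is small. First, on $B$ the values $g(x-k)$ with $k\notin\{k_0,\dots,k_r\}$ exceed $\hat g(x)$ by a fixed margin. Second, the $r\times r$ matrix of derivatives of the first $r$ components of $\Theta_g$ along the $u_i$ is within $1/4$ of the identity, almost everywhere in $B$.

Choose finitely many such balls $B_\alpha$ whose translates cover $\R^d$, and a subordinate smooth periodic partition of unity $\rho_\alpha$. Deform $f$ into $f'$ by adding $s\rho_\alpha(f'-f)$, $0\le s\le1$, for one $\alpha$ after another. Every intermediate function has the form $g=(1-\rho)f+\rho f'$ with $\rho$ periodic. Its matrix differs from a convex combination of those of $f$ and $f'$ by $O(\|f'-f\|)$. For $\|f'-f\|$ small, both properties therefore persist, with $1/2$ in place of $1/4$. It follows that $\Theta_g$ is bi-Lipschitz on each ball, and that the tiles there are the preimages under $\Theta_g$ of fixed cones, namely those of Eq.~(\ref{model}).

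During step $\alpha$, the map $\Theta_g=\Theta^s$ on $B_\alpha$ varies only on a compact subset. Its image does not depend on $s$, because the image of an embedded closed ball is determined by the image of the boundary. Hence $(\Theta^s)^{-1}\circ\Theta^0$ is a compactly supported isotopy of $B_\alpha$ that carries tiles to tiles. Extend it periodically and compose the steps. If $f'$ is smooth, then $\Theta_{f'}$ is a smooth chart, so its tile is primitive. \eop

\pf{Proof of Theorem 2(a)} Suppose that $f$ generates $O(s)$ and that $\hat f=V_s$. By (F1), $\widehat{T_{s,t}f}=V_t$. The equality $T_{s,t}f(x)=V_t(x)$ holds exactly when some curve realizing $T_{s,t}V_s(x)$ starts in $O(s)$. Such curves are precisely the restrictions of the one-sided minimizers with label $0$. Since minimizing curves travel a bounded distance, we conclude that
\begin{equation}
T_{s,t}f\ \text{ generates }\ O(t).\label{evol}
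\end{equation}
In particular $O(0)$ is generated by
\[
f_0=T_{-1,0}\big[V_{-1}+\min\{1,\dist(\cdot,O(-1))\}\big].
\]
For $x\in O(0)+k$, the set $\partial f_0(x-k)$ is the convex hull of the final velocities of the one-sided minimizers with label $k$ that end at $x$. A final velocity determines the minimizer, and so its label. By Theorem~1 there is an affine function equal to $1$ on the velocities with label $k_i$ and to $0$ on all the others. Its gradient $u_i$ satisfies Eq.~(\ref{simple}), so $f_0$ is simple. Mollification preserves the semiconcavity constant, and Lemma~4 completes the proof. The same lemma shows that the class of $O(0)$ is a measurable function of $f_0$. \eop

For the converse we steer the solution. The idea is to split one particle into many, to carry them to prescribed places in the covering space, and to let each grow a cell there.

\medskip
\pf{Proof of Theorem 2(b)} We first find a smooth simple function $g$ that generates $P$. Choose a locally finite $\Z^d$-invariant family of neighborhoods in which Eq.~(\ref{model}) describes all the tiles present and $|z_j|<1/2$. Choose a subordinate invariant partition of unity $\rho_\alpha$. Let $z^\alpha_k$ be the function attached to $P+k$ in the neighborhood $\alpha$, or $1$ if this tile is absent. By invariance, the formula
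\[
g(x-k)=\sum_\alpha\rho_\alpha(x)z^\alpha_k(x)
\]
defines a smooth function $g$, equal to $1$ outside a bounded set. For each $\alpha$, the index $k$ minimizes $z_k^\alpha(x)$ exactly when $x\in P+k$. So $g$ generates $P$.

Consider a point that lies in $P+k$ and $P+l$. The gradients of $z^\alpha_k-z^\alpha_l$ for different $\alpha$ are normal to the same wall and point to the same side, so they are positively proportional. By linear independence, the factor is the same for all pairs of tiles at the point. Moreover $z_k^\alpha-z_l^\alpha$ vanishes there, so the terms with $\nabla\rho_\alpha$ drop out. Hence the gradients of $g(\cdot-k_j)-g(\cdot-k_0)$ are independent, and $g$ is simple.

Say that $f'$ is \emph{reachable} from $f$ if it is a uniform limit of functions $T_{0,t}f$ computed with controls in place of $W$. By (F1), this relation is transitive and closed. The zero control reaches
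\[
S_\tau f(x)=\min_y\big[f(y)+|x-y|^2/2\tau\big].
\]
We claim that $f+\phi$ is reachable for every continuous periodic $\phi$. The proof follows the saturation method of Refs.~\cite{as,dn}. Let $H_0$ be the span of the $e_j$, and let $H_{r+1}$ be spanned by $H_r$ and the functions $|\nabla\phi|^2$ with $\phi\in H_r$. These spaces are translation invariant. By polarization and Lemma~1, their union consists of all trigonometric polynomials.

For $\phi\in H_0$, use the control of duration $\delta$ that adds $\delta^{-1}\int\phi(\xi)\,dt$ to the action. Minimizers move by $O(\sqrt\delta)$, so the limit $\delta\to0$ is $f+\phi$. If the claim holds on $H_r$ and $\phi\in H_r$, then we can reach
\[
S_\delta\Big(f+\frac\phi{\sqrt\delta}\Big)(x)-\frac{\phi(x)}{\sqrt\delta}
=\min_v\Big[f(x-\sqrt\delta\,v)+\frac{\phi(x-\sqrt\delta\,v)-\phi(x)}{\sqrt\delta}+\frac{|v|^2}2\Big],
\]
which tends uniformly to $f-\frac12|\nabla\phi|^2$. The opposite sign is also available, because the translates of $|\nabla\phi|^2$ by a fine enough finite subgroup of $\T^d$ sum to a constant. So the claim holds on $H_{r+1}$, and by density it holds in general.

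Now let $Y\subset\R^d$ be a finite set of points distinct modulo $\Z^d$. Adding a large multiple of $\dist(\cdot,Y+\Z^d)$ and then applying $S_\tau$, we reach in the limit
\[
S_{Y,\tau}f(x)=\min_{y\in Y+\Z^d}\big[f(y)+|x-y|^2/2\tau\big].
\]
Say that $f$ has \emph{profile} $a$ on $Y$ if $f(y+k)-f(y)=a(k)$ for all $y\in Y$ and $k\in\Z^d$. Suppose that each point $y'$ of another such set $Y'$ has a unique nearest point $y$ in $Y+\Z^d$, and that $y\in Y$. Since $f$ is bounded, for small $\tau$ we have $S_{Y,\tau}f(y'+k)=f(y+k)+|y'-y|^2/2\tau$ for all $k$. So $S_{Y,\tau}f$ has the same profile on $Y'$.

In this way a profile passes from one point $y_0$ to any number $n$ of points near $y_0$. It then passes, in small steps, along any path in
\[
\{(y_1,\dots,y_n)\in\R^{nd}:\ y_i-y_j\notin\Z^d\text{ for }i\ne j\}.
\]
This space is the complement of a locally finite family of affine subspaces of codimension $d$. It is connected \emph{because $d\ge2$}. A profile can therefore be carried from $y_0$ to any $Y$. Adding a periodic function then prescribes the values on $Y$ without changing the profile.

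The function $f_0$, normalized by $V_0(0)=0$, lies in a separable space, because $f_0-V_0-1$ has compact support. Choose a realization $f_*$ in the support of its law, and a point $y_0$ of its tile at which $\hat f_*$ is differentiable. This point has one minimizer and so lies in only one tile. Hence the profile $a$ of $f_*$ at $y_0$ satisfies $a(0)=0$ and $a(k)\ge\kappa$ for all $k\ne0$, with some $\kappa\in(0,1/2)$. For a function $f$ write $f^\kappa=\min(f,\hat f+\kappa)$. This truncation preserves the tile and the semiconcavity constant, and it is nonexpansive. The function $g^\kappa$ is simple, since it agrees with $g$ near $P$.

Fix $\tau$ such that $g$ is $1/\tau$-semiconcave. Then $g=S_\tau c$, where $c(y)=\max_x[g(x)-|x-y|^2/2\tau]$. Given $\epsilon>0$, choose $Y$ so dense in a large ball that
\[
g_Y(x)=\min_{y\in Y}\big[c(y)+|x-y|^2/2\tau\big]
\]
is at most $g+\epsilon$ on the bounded set $\{g\le\hat g+\kappa\}$. Since $g_Y\ge g$ everywhere, $\|g_Y^\kappa-g^\kappa\|\le\epsilon$. From $f_*$ we can reach a function with profile $a$ and values $c$ on $Y$. The operator $S_{Y,\tau}$ turns it into
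\[
\tilde g(x)=\min_k\,[g_Y(x-k)+a(k)],\qquad\text{for which }\ \tilde g^\kappa=g_Y^\kappa .
\]
So there is a control on an interval $[0,t]$, with zero force on $[t-\tau,t]$, that takes $f_*$ to within $\epsilon$ of $\tilde g$.

With positive probability $\|f_0-f_*\|<\epsilon$. Independently and with positive probability, the increments of $W$ on $[0,t]$ are as close as we wish to those of this control. By (F1) and (F3), $f=T_{0,t}f_0$ is then $2/\tau$-semiconcave and within $3\epsilon$ of $\tilde g$. Thus $\|f^\kappa-g^\kappa\|\le4\epsilon$, and $f^\kappa$ generates $O(t)$ by Eq.~(\ref{evol}). For $\epsilon$ small, Lemma~4 shows that $O(t)$ is equivalent to $P$. Stationarity gives the result at any time. \eop

We now turn to what remains rigid. A \emph{vertex} is a point of $\T^d$ at which $d+1$ tiles meet. If there are $n_v$ vertices, the tile has $(d+1)n_v$ corners.

\medskip
\pf{Proof of Theorem 3} At a vertex with labels $k_0,\dots,k_d$, let $\varsigma=\pm1$ be the orientation of the basis $\nabla(z_0-z_1),\dots,\nabla(z_0-z_d)$. We claim that
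\begin{equation}
\sum_{\text{vertices}}\varsigma\,\det(k_1-k_0,\dots,k_d-k_0)=d!\,.\label{deg}
\end{equation}
Take the smooth generating function $g$ constructed above and a small $\eta>0$. Normalize the weights $(\eta+\hat g(x)-g(x-k))_+$ to have sum one, and call them $\phi_k(x)$. The Lipschitz map $x\mapsto\sum_k\phi_k(x)k$ commutes with integer translations, so its Jacobian has integral $1$ over $\T^d$. The Jacobian vanishes almost everywhere outside the sets where $d+1$ weights are positive, and these sets are small neighborhoods of the vertices. On each of them the weights give a homeomorphism onto the open standard simplex, with orientation $\varsigma$. Each vertex thus contributes $\varsigma\det(k_1-k_0,\dots,k_d-k_0)/d!$, which proves Eq.~(\ref{deg}). In particular $n_v\ge1$.

For $d=2$, the projection of $\partial P$ to the torus is a trivalent graph with $n_v$ vertices and $3n_v/2$ edges, possibly together with closed curves. Its complement is homeomorphic to the interior of $P$. Hence $0=\chi+n_v-3n_v/2$, so $n_v=2\chi$ and $\chi\ge1$. A connected planar surface with $\chi\ge1$ is a disk, so a connected tile is a hexagon.

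For $d=3$, attach to each vertex a tetrahedron whose corners are its four labels, oriented by $\varsigma$. Glue two faces whenever an arc of triple points joins them. The gluings respect the orientations, because $\nabla(z_0-z_1)\times\nabla(z_0-z_2)$ points toward the vertex at one end of the arc and away from it at the other. The differences of labels define a $\Z^3$-valued cocycle on the resulting complex, and hence a piecewise affine map to $\T^3$. The cocycle is nonzero on every edge, so no edge is glued to its own reverse. The sum in Eq.~(\ref{deg}) is $6$ times the degree of the map.

Take a component on which this sum has a value $D\ne0$. Let it have $n_0$ points, $n_1$ edges and $n_3\le n_v$ tetrahedra, and so $2n_3$ triangles. The links of its points are closed connected surfaces, whence
\[
n_0-n_1+n_3=\sum\big(1-\tfrac12\chi(\text{link})\big)\ge0 .
\]
Adding a coboundary changes the map by a homotopy and preserves $D$. We can therefore make the cocycle vanish on a spanning tree, which leaves at most $n_1-n_0+1\le n_3+1$ edges with nonzero values. Some tetrahedron has determinant $D_0\ne0$, and its six edge vectors are nonzero and distinct up to sign. If $n_3\le5$, there are no other nonzero values. The map then lifts to the quotient of $\R^3$ by the lattice these vectors span, which has volume $|D_0|$. So $D$ is a nonzero multiple of $6D_0$. But any three edge vectors of a tetrahedron have determinant $0$ or $\pm D_0$, so $|D|\le5|D_0|$. This contradiction gives $n_v\ge6$.

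Finally, take a lattice $L\supset\Z^d$ of index $n$, and a linear image of the permutohedral tiling whose cells are the $L$-translates of one polytope. For $d=2$ the cells are hexagons. Choose one cell from each of the $n$ classes modulo $\Z^d$, far apart from one another. Their union is a primitive tile with $n$ convex components. \eop

For $n=1$ the last construction gives the hexagon and the truncated octahedron, so the bounds $6$ and $24$ are attained with positive probability. The number $24$ is given in Ref.~\cite{bik} for polyhedral tiles, on the basis of work of Anisov and Matveev; here it holds whatever the topology of the tile. Related bounds for periodic triangulations are in Ref.~\cite{ak}. Varying the linear map shows that every algebraic type of hexagon in the sense of Ref.~\cite{bk} has positive probability. For $n=2$ and $d=2$, the construction gives the simplest counterexample to hexagonal rigidity, a tile made of two disjoint hexagons. One can also cut a small smooth compact domain out of the interior of a primitive tile and put it back at a distant integer translate. So, for $d\ge2$, every connected smooth compact domain of $\R^d$ occurs up to homeomorphism as a component of the tile.

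Condition (H) cannot be weakened. If $\M$ does not generate $\Z^d$, the force is invariant under a nontrivial translation of the torus, and the global minimizer is not unique. If $\M$ generates $\Z^d$ but splits orthogonally, the problem is a product of at least two problems satisfying (H) on coordinate tori of dimensions $d_i$. By Theorems~2 and 3, some point then lies in $\prod_i(d_i+1)>d+1$ tiles.

The classification is independent of the forcing spectrum, but the probabilities of the classes presumably depend on it, and our proofs give no useful estimate of them. It would be of interest to know how often the tile is disconnected under large-scale forcing, and how fast the distribution of its number of components decays.

\end{document}
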